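\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z/2}}
\def\DD{\mathfrak D}
\def\CC{\mathcal C}
\def\half{\tfrac12}
\def\leq{\leqslant}\def\geq{\geqslant}

\begin{document}

\title{The double point theorem by a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crabb and Ranicki showed that the geometric Hopf invariant of the
Pontryagin-Thom map of a generic immersion is represented by the double point
manifold. We give a short proof of this theorem and of its fibrewise
refinement. After one coordinate of the Hopf invariant has been translated, the
inverse image of the zero section is exactly the double point manifold. The
argument uses no formal properties of the Hopf invariant and no stable homotopy
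theory, and it produces an unstable $\ZZ$-homotopy.
\end{abstract}

\maketitle

\section*{Introduction}

Hopf \cite{Hopf} measured a map $S^3\to S^2$ by linking the inverse images of
two different points. The geometric Hopf invariant \cite{FHT,CR} of a map
$F:V^+\wedge X\to V^+\wedge Y$ is defined in other terms. It is a $\ZZ$-map
$h_V(F)$ glued together from two halves, which represent $(F\wedge F)\Delta_X$
and $\Delta_YF$. The double point theorem of Crabb and Ranicki
\cite[Theorem 2.1]{CR} states that, if $F$ is the Pontryagin-Thom map of a
self-transverse immersion $f:M\looparrowright N$ without triple points, then
$h_V(F)$ is stably the Pontryagin-Thom map of the double point manifold. Their
homotopy double point theorem \cite[Theorem 2.4]{CR} is a stronger statement,
fibrewise over $N$, which also records paths in $N$.

We prove both theorems here. The difficulty is that the equation $f(x)=f(y)$
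has the solutions $x=y$ as well as the double points, and the contribution of
this diagonal has to be cancelled against $\Delta_YF$. Our observation is that
both unwanted terms sit on the seam between the two halves of $h_V(F)$. Across
the seam one coordinate of the map is folded, like $r\mapsto |r|w$ for a unit
vector $w$. Adding $\half w$ to that coordinate moves the fold away from zero
and so removes both terms at once. The double points are then found by solving
two linear equations.

The proof in \cite{CR} localizes a relative fibrewise Hopf invariant near the
double points, puts the two sheets into a standard form, and applies a sum
formula fibrewise over the double point manifold. None of these steps is needed
below. A second proof of the non-fibrewise theorem is given in
\cite[Chapter 6]{Book}, using Umkehr maps of open embeddings and a calculus of
relative differences. The idea that $(F\wedge F)\Delta_X$ sees the solutions of
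$f(x)=f(y)$ is taken from that work; the translation replaces the separation and
cancellation of the diagonal part. The relation between Hopf invariants and
intersections goes back to Boardman and Steer \cite{BS} and to Koschorke and
Sanderson \cite{KS}. Klein \cite{Klein} has recently identified the stable form
of $h_V$ with the Segal-Snaith invariant, by means of the Snaith and tom Dieck
splittings, which links the stable non-fibrewise statement with \cite{KS}. Our
translation is in the spirit of Hopf's use of two different values. The other
ingredient is classical: a map into a Thom space is determined by its
linearization along the inverse image of the zero section \cite{Thom}.

Section 1 recalls the definition of $h_V(F)$ and performs the translation.
Section 2 contains the statements and the proof of the two theorems. The
elementary lemma on maps into a Thom space that we need is proved in an
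Appendix.

We write $X^+$ for a one-point compactification and $\infty$ for any basepoint.
Throughout, $V$ is a finite-dimensional Euclidean space, and $LV$ is $V$ with
the involution $-1$. Closed unit discs and unit spheres are denoted by $D(-)$
and $S(-)$. If $\beta$ is a Euclidean vector bundle over a space $E\to N$, then
$E^\beta$ is its Thom space and $E^\beta_N$ is its fibrewise Thom space over
$N$; pullbacks of bundles are usually left implicit. The \emph{zero set} of a map
into either space is the inverse image of the zero section (not of $\infty$).
A fibrewise map or homotopy has \emph{compact support} if it takes the value
$\infty$ over the complement of a compact subset of $N$.

\section{A translation of the geometric Hopf invariant}

Let $F:V^+\wedge X\to V^+\wedge Y$ be a pointed map, and let $\ZZ$ interchange
the factors of $Y\wedge Y$. Define $\ZZ$-maps
$p,q:LV^+\wedge V^+\wedge X\to LV^+\wedge V^+\wedge Y\wedge Y$ by
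\[
p(u,v,x)=\bigl(\half(v_1-v_2),\half(v_1+v_2),y_1,y_2\bigr),\qquad
q(u,v,x)=(u,v_0,y_0,y_0),
\]
where $F(v+u,x)=(v_1,y_1)$, $F(v-u,x)=(v_2,y_2)$ and $F(v,x)=(v_0,y_0)$. They
agree when $u=0$. The \emph{geometric Hopf invariant} \cite[Definition 1.1]{CR}
is the $\ZZ$-map
\begin{gather*}
h_V(F):\Sigma S(LV)_+\wedge V^+\wedge X\to LV^+\wedge V^+\wedge Y\wedge Y,\\
(t,w,v,x)\mapsto
\begin{cases}
q\bigl(\frac{1-2t}{2t}\,w,v,x\bigr)&\text{if }0\leq t\leq\half,\\[1ex]
p\bigl(\frac{2t-1}{2-2t}\,w,v,x\bigr)&\text{if }\half\leq t\leq 1.
\end{cases}
\end{gather*}
A homotopy of $F$, substituted in these formulae, gives a homotopy of $h_V(F)$.

As in \cite{CR}, we identify $\Sigma S(LV)_+$ with $(LV-\{0\})^+$ by
$u=tw/(1-t)$. From now on $w$ stands for $u/|u|$. The definition becomes
\[
h_V(F)(u,v,x)=
\begin{cases}
q\bigl(\half(|u|^{-1}-1)w,v,x\bigr)&\text{if }0<|u|\leq1,\\[1ex]
p\bigl(\half(u-w),v,x\bigr)&\text{if }|u|\geq1.
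\end{cases}
\]
The fibrewise Hopf invariant of a fibrewise pointed map
$V^+\times N\to(V^+\times N)\wedge_NY$ over $N$ is given by the same formulae,
with a point $z\in N$ in the place of $x$. It has compact support if the given
map does.

\begin{prop}\label{translate}
The map $h_V(F)$ is $\ZZ$-homotopic to the map $H$ given by
\[
H(u,v,x)=
\begin{cases}
\bigl(\half|u|^{-1}w,\,v_0,\,y_0,\,y_0\bigr)&\text{if }0<|u|\leq1,\\[1ex]
\bigl(\half(v_1-v_2+w),\,\half(v_1+v_2),\,y_1,\,y_2\bigr)&\text{if }|u|\geq1,
\end{cases}
\]
where now $F(v,x)=(v_0,y_0)$ and
\[
F\bigl(v+\half(u-w),x\bigr)=(v_1,y_1),\qquad
F\bigl(v-\half(u-w),x\bigr)=(v_2,y_2).
\]
The same holds for fibrewise maps and homotopies with compact support.
\end{prop}

\begin{proof}
Add $\lambda w$ to the $LV$-coordinate of $h_V(F)$, for $0\leq\lambda\leq\half$.
Translation is a continuous action of $LV$ on $LV^+$ that fixes $\infty$, so
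this defines a pointed homotopy on $\Sigma S(LV)_+\wedge V^+\wedge X$. It is
equivariant because $w$ changes sign with $u$. In the fibrewise case it
preserves fibres and supports.
\end{proof}

\section{The double point theorem}

Let $f:M\looparrowright N$ be a smooth immersion, with normal bundle $\nu$, of a
closed manifold $M$ in a manifold $N$ without boundary. The components of $M$
may have different dimensions, and $N$ need not be compact. Let $e:M\to V$ be a
smooth map such that $(e,f):M\to V\times N$ is an embedding. Its normal bundle
is $V\oplus\nu$, and it has a Pontryagin-Thom map
\[
F:V^+\wedge N^+\to V^+\wedge M^\nu .
\]

Assume that $f$ is self-transverse and has no triple points. Then
\[
\DD=\{(x,y)\in M\times M\mid x\ne y,\ f(x)=f(y)\}
\]
is a closed manifold with the free involution $T(x,y)=(y,x)$, and
$j(x,y)=f(x)$ defines an immersion $j:\DD\to N$. At $z=j(x,y)$ the projection
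$\tau_zN\to\nu_x\oplus\nu_y$ is onto, by transversality, and its kernel is the
tangent space of $\DD$. This identifies the normal bundle of $j$ equivariantly
with the restriction $\mu$ of $\nu\times\nu$ to $\DD$. Put $d(x,y)=e(x)-e(y)$.
Then $(d,j)$ is a $\ZZ$-embedding of $\DD$ in $(LV-\{0\})\times N$ with normal
bundle $LV\oplus\mu$. Its Pontryagin-Thom map, followed by the inclusion of
$\DD$ in $M\times M$, is a $\ZZ$-map
\[
\phi:(LV-\{0\})^+\wedge N^+\to LV^+\wedge M^\nu\wedge M^\nu .
\]
We write $\Sigma^V\phi$ for its suspension, with the coordinate $V$ in the second
place.

\begin{thm}[Double point theorem]\label{dpt}
The maps $h_V(F)$ and $\Sigma^V\phi$ are $\ZZ$-homotopic. In particular,
$h_V(F)$ and $\phi$ have the same stable $\ZZ$-homotopy class.
\end{thm}

For the fibrewise theorem, let $\CC$ be the space of pairs $(x,\alpha)$, where
$x\in M$ and $\alpha:[0,1]\to N$ is a path starting at $f(x)$. It lies over $N$
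by $\alpha(1)$. The homotopy Pontryagin-Thom construction
\cite[Section 6]{coin} attaches to each point of a tubular neighbourhood the
radial path that leads to it from the submanifold, projected to $N$. For $(e,f)$
it gives a fibrewise map with compact support
\[
\tilde F:V^+\times N\to\CC_N^{V\oplus\nu}.
\]
Let $E=\CC\times_N\CC$, with $\ZZ$ interchanging the factors. (By splicing
paths, this is the space denoted h-$\widehat{\DD}(f)$ in \cite{CR}.) The same
construction for $(d,j)$, with the radial path $\alpha$ from $j(x,y)$ recorded
as $((x,\alpha),(y,\alpha))\in E$, gives a fibrewise $\ZZ$-map with compact
support
\[
\tilde\phi:(LV-\{0\})^+\times N\to E_N^{LV\oplus(\nu\times\nu)} .
\]
As usual, all these Pontryagin-Thom maps are defined up to homotopy. They do not
depend on the tubular neighbourhoods or on the metrics used to split the normal
bundles, and they are unchanged by an isotopy of the embedding.

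\begin{thm}[Homotopy double point theorem]\label{hdpt}
The maps
\[
h_V(\tilde F),\ \Sigma^V\tilde\phi\ :\
\bigl((LV-\{0\})\times V\bigr)^+\times N\to E_N^{LV\oplus V\oplus(\nu\times\nu)}
\]
are joined by a fibrewise $\ZZ$-homotopy with compact support. In particular,
$h_V(\tilde F)$ and $\tilde\phi$ have the same fibrewise stable class with
compact supports.
\end{thm}

Forgetting the paths and collapsing the basepoint sections turns
$h_V(\tilde F)$ into $h_V(F)$, turns $\tilde\phi$ into $\phi$, and preserves
compactly supported homotopies. So Theorem \ref{dpt} follows from Theorem
\ref{hdpt}.

We shall use the following standard fact, whose proof is recalled in the
Appendix.
\begin{itemize}
\item[$(*)$] A local homeomorphism of Hausdorff spaces that is injective on a
compact set is an open embedding on a neighbourhood of that set.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{hdpt}]
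We begin by choosing representatives. Multiplying $e$ by a large constant
changes both $(e,f)$ and $(d,j)$ by isotopies, so we may assume that $|d|>2$ on
$\DD$. Choose a Riemannian metric on $N$, and let $g$ and $G$ be the normal
exponential maps of $f$ and $j$. Near the zero sections of $\nu$ and $\mu$ they
are local diffeomorphisms to $N$, and $GT=G$. For $\xi\in\nu_x$ write
$e(\xi)=e(x)$.

The paths need no separate treatment. A point $z$ close to $f(x)$ is joined to
it by a unique short geodesic, which depends continuously on $(x,z)$, and the
radial paths of $g$ and $G$ are geodesics of this kind. We therefore omit paths
from the notation: a vector in $\nu_x$, occurring in a value over $z\in N$,
always carries the short geodesic from $f(x)$ to $z$.

Since $|d|>2$, the local diffeomorphism $(a,\xi)\mapsto(a+e(\xi),g(\xi))$ is
injective on $D(V)\times M$. By $(*)$ we can scale the metric so that it embeds
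a neighbourhood of $D(V)\times D(\nu)$ in $V\times N$, and so that geodesics of
length at most $1$ from $f(M)$ are short. Let $\sigma$ be a radial homeomorphism
from the open unit disc onto the whole vector space which is the identity on the
disc of radius $\frac34$. We take
\begin{equation}\label{F}
\tilde F\bigl(a+e(\xi),g(\xi)\bigr)=(\sigma a,\sigma\xi)
\qquad(|a|<1,\ |\xi|<1),
\end{equation}
with the value $\infty$ elsewhere. Similarly, we take $\tilde\phi$ so that
$\Sigma^V\tilde\phi$ has zero set $(d,0,j)(\DD)$ and
\begin{equation}\label{phi}
\Sigma^V\tilde\phi\bigl(a+d(x,y),\,b,\,G(\zeta)\bigr)=(a,b,\zeta_1,\zeta_2)
\end{equation}
for small $a\in LV$, $b\in V$ and
$\zeta=(\zeta_1,\zeta_2)\in\mu_{(x,y)}=\nu_x\oplus\nu_y$. By Proposition
\ref{translate} it is enough to compare $\Sigma^V\tilde\phi$ with the
translate $H$ of $h_V(\tilde F)$.

\smallskip\noindent
\emph{Step 1. The zero set of $H$.}
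There are no zeros with $|u|\leq1$, because $\half|u|^{-1}w\ne0$. A point
$(u,v,z)$ with $|u|\geq1$ is a zero exactly when $v_1=-\half w$, $v_2=\half w$,
and $y_1,y_2$ are zero vectors. By \eqref{F}, this means that there are
$x,y\in M$ with $f(x)=f(y)=z$ and
\[
v+\half(u-w)=e(x)-\half w,\qquad v-\half(u-w)=e(y)+\half w .
\]
The terms in $w$ cancel, leaving
\[
u=e(x)-e(y),\qquad v=\half\bigl(e(x)+e(y)\bigr).
\]
Since $u\ne0$, we have $x\ne y$. Conversely, each $(x,y)\in\DD$ gives a
solution, with $|u|>2$. So the zero set of $H$ is $(d,s,j)(\DD)$, where
$s(x,y)=\half(e(x)+e(y))$.

\smallskip\noindent
\emph{Step 2. The map $H$ near its zero set.}
Since $g$ is a local diffeomorphism, $G$ lifts near the zero section of $\mu$ to
a smooth map $\xi$ into $\nu$, with $g\xi=G$ and $\xi(x,y)=x$ on $\DD$. (Apply
$(*)$ to the projection $\{(\zeta,\xi)\mid G(\zeta)=g(\xi)\}\to\mu$ and the
compact set of points $((x,y),x)$.) Put $\eta=\xi T$, so that $g\eta=G$ too. For
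small $a,b,\zeta$, and writing $\xi,\eta$ for $\xi(\zeta),\eta(\zeta)$, let
\[
u=2a+e(\xi)-e(\eta),\qquad v=b+\half\bigl(e(\xi)+e(\eta)\bigr).
\]
Then $|u|>1$ and
\[
v+\half(u-w)=e(\xi)+(b+a-\half w),\qquad
v-\half(u-w)=e(\eta)+(b-a+\half w).
\]
The two vectors in parentheses have length less than $\frac34$, so by \eqref{F}
they are $v_1$ and $v_2$, while $y_1=\xi$ and $y_2=\eta$. Hence
\begin{equation}\label{H}
H\Bigl(2a+e(\xi)-e(\eta),\ b+\half\bigl(e(\xi)+e(\eta)\bigr),\ G(\zeta)\Bigr)
=(a,b,\xi,\eta).
\end{equation}

\smallskip\noindent
\emph{Step 3. Linearization.}
Using scalar multiplication in $\mu$ and $\nu$, put
\[
\xi_t=t^{-1}\xi(t\zeta),\qquad\eta_t=t^{-1}\eta(t\zeta)\qquad(0<t\leq1).
\]
As $g\xi=G$, the component in $\nu_x$ of the derivative of $\xi(t\zeta)$ at
$t=0$ is the projection of $\zeta\in\tau_zN$ to $\nu_x$. This is $\zeta_1$, by
the identification of $\mu$. The same applies to $\eta$. So the two families
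extend smoothly to $t=0$ with $(\xi_0,\eta_0)=(\zeta_1,\zeta_2)$, and
$|(\xi_t,\eta_t)|=|\zeta|+O(|\zeta|^2)$ uniformly in $t$.

On a small invariant open neighbourhood $U$ of $\DD$ in $LV\oplus V\oplus\mu$,
define $\ZZ$-homotopies
\begin{align*}
\Theta_t(a,b,\zeta)&=\Bigl((1+t)a+e(\xi_t)-e(\eta_t),\
b+\tfrac t2\bigl(e(\xi_t)+e(\eta_t)\bigr),\ G(\zeta)\Bigr),\\
\psi_t(a,b,\zeta)&=(a,b,\xi_t,\eta_t)\quad\text{over the point }G(\zeta)\in N,
\end{align*}
with values in $(LV-\{0\})\times V\times N$ and in the bundle
$LV\oplus V\oplus(\nu\times\nu)$ over $E$, respectively. We check the three
conditions of Lemma \ref{germ}, with $Z=\DD$.

(i) The values of $t$ and $\Theta_t$ locally determine $\zeta$, and then $a$ and
$b$, so $(t,\Theta_t)$ is a local diffeomorphism. On $\DD$ we have
$\Theta_t=(d,ts,j)$, which is injective because $(d,j)$ is.

(ii) The estimate for $|(\xi_t,\eta_t)|$ shows that $\psi_t$ has zero set $\DD$.

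(iii) The maps $\Sigma^V\tilde\phi$ and $H$ have zero sets $\Theta_0(\DD)$ and
$\Theta_1(\DD)$. Equations \eqref{phi} and \eqref{H} say that
$\Sigma^V\tilde\phi\circ\Theta_0=\psi_0$ and $H\circ\Theta_1=\psi_1$ near $\DD$.

The lemma now gives the required homotopy from $\Sigma^V\tilde\phi$ to $H$.
\end{proof}

\begin{rem}
The absence of triple points was used only to make $(d,j)$ injective. For any
self-transverse immersion, $(d,s,j)$ is an embedding of $\DD$, because $(e,f)$
is an embedding of $M$. If $\frac t2$ is replaced by $\half$ in the definition
of $\Theta_t$, the same proof shows that $h_V(\tilde F)$ is homotopic to the
homotopy Pontryagin-Thom map of $(d,s,j)$, followed by the map to $E$ used
above.
\end{rem}

\section{Appendix: Maps into a Thom space}

To prove $(*)$, note that the set of pairs of distinct points with the same
image is closed, since the map is locally injective. If this set misses
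$Z\times Z$, with $Z$ compact, then it misses $W\times W$ for some open
neighbourhood $W$ of $Z$.

The following lemma is a fibrewise, equivariant form of a familiar part of the
Pontryagin-Thom argument \cite{Thom}. Deformations of this kind are also known
as otopies of local maps; see, for example, \cite{Bart}. Let $\ZZ$ act trivially
on $N$, let $A$ be a $\ZZ$-manifold, and let $\beta$ be a Euclidean $\ZZ$-vector
bundle over a $\ZZ$-space $E\to N$.

\begin{lem}\label{germ}
Let $H_0,H_1:A^+\times N\to E^\beta_N$ be fibrewise pointed $\ZZ$-maps with
compact support. Let $Z$ be a compact invariant subset of a $\ZZ$-manifold $U$,
and let $\Theta_t:U\to A\times N$ and $\psi_t:U\to\beta$ be $\ZZ$-homotopies
with the same projection to $N$. Suppose that
\begin{enumerate}
\item[(i)] the map $\Theta=(t,\Theta_t):[0,1]\times U\to[0,1]\times A\times N$
is a local homeomorphism, injective on $[0,1]\times Z$;
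\item[(ii)] each $\psi_t$ has zero set $Z$;
\item[(iii)] for $i=0,1$, the map $H_i$ has zero set $\Theta_i(Z)$, and
$H_i\Theta_i=\psi_i$ near $Z$.
\end{enumerate}
Then $H_0$ and $H_1$ are joined by a fibrewise pointed $\ZZ$-homotopy with
compact support.
\end{lem}

\begin{proof}
By $(*)$ there is a compact invariant neighbourhood $K$ of $Z$ such that
$\Theta$ is injective on $[0,1]\times K$ and $H_i\Theta_i=\psi_i$ on $K$. By
compactness there is a $\delta>0$ such that $|\psi_t|\geq\delta$ on the frontier
of $K$ for all $t$, and $|H_i|\geq\delta$ outside $\Theta_i(\operatorname{int}K)$.
Define fibrewise $\ZZ$-maps $c_\lambda$ of $E^\beta_N$ to itself, for
$0\leq\lambda\leq1$, by
\[
c_\lambda(y)=\frac{y}{1-\lambda|y|/\delta}\quad\text{if }\lambda|y|<\delta,
\]
with the value $\infty$ otherwise. They form a homotopy from the identity to a
map $c_1$ that sends every vector of length at least $\delta$ to $\infty$.

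Let $J_t$ be $c_1\psi_t\Theta_t^{-1}$ on $\Theta_t(K)$ and $\infty$ outside
$\Theta_t(\operatorname{int}K)$. These prescriptions are made on two closed
subsets of $[0,1]\times A^+\times N$ and agree on their intersection. So $J_t$
is a fibrewise $\ZZ$-homotopy with compact support. By the choice of $\delta$ we
have $J_i=c_1H_i$ for $i=0,1$. Hence $H_0\simeq c_1H_0\simeq c_1H_1\simeq H_1$.
\end{proof}

\end{document}
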